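# A short proof of the Ebenfelt–Rothschild theorem on finite CR mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt and Rothschild proved that a formally finite smooth CR map on an essentially finite real-analytic generic manifold of finite type is real-analytic exactly when its image lies in an irreducible real-analytic set of the same dimension. They also proved the analogue for formal maps. We replace their study of singular Segre varieties by one dimension count. We also give short direct arguments in place of the two reflection principles that they quote. In particular, no meromorphic extension theorem is needed.

## 1. Introduction

A formal map $H:(\mathbb C^N,0)\to(\mathbb C^{N'},0)$ is *finite* if its components generate an ideal of finite codimension. The Taylor series at $0$ of a smooth CR map on a generic submanifold is the restriction of a unique formal holomorphic map [BER99, Proposition 1.7.14]. The CR map is *formally finite* if this formal map is finite.

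**Theorem.** *Let $M\subset\mathbb C^N$ be a real-analytic generic submanifold of dimension $m$, essentially finite and of finite type at $0$.*

**(A)** *A formally finite $C^\infty$ CR map $f:(M,0)\to(\mathbb C^{N'},0)$ is real-analytic near $0$ if and only if $f(M)\subset X$ for some irreducible real-analytic germ $X$ of dimension $m$ at $0$.*

**(B)** *A finite formal map $H:(\mathbb C^N,0)\to(\mathbb C^{N'},0)$ converges if and only if $H(M)\subset X$, in the formal sense, for some such $X$.*

For $N'=N$ these are Theorems 1.1 and 1.2 of Ebenfelt and Rothschild [ER]. Allowing arbitrary $N'$ costs nothing below.

### Previous work

The only earlier proof I know is that of [ER]. It has three parts.

1. Sections 2–4 of [ER] develop essential finiteness for singular sets and compare the Segre varieties of source and target. They use primary decompositions and products of prime ideals to show that $X$ is essentially finite. It follows that the *characteristic variety* of the map is a point.

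2. For smooth maps, [ER] then quotes the criterion of Meylan, Mir and Zaitsev [MMZ]. See also Damour [Da] and, for hypersurfaces, Coupet, Pinchuk and Sukhov [CPS]. This criterion rests on meromorphic extension of CR quotients, which in higher codimension is proved by deforming analytic discs. Merker [Me] simplified the geometry, but still uses discs and meromorphic extension.

3. For formal maps, [ER] quotes Mir's criterion [Mi, Theorem 9.1]. Its proof constructs a polynomial identity for every derivative of the map and propagates convergence along Segre sets, building on [BER00].

### What is new

Each of the three parts is simplified.

1. Lemma 1 shows directly that the characteristic variety is a point. It lifts one prime ideal to the complexification of $M$ and counts dimensions. No theory of Segre varieties or essential finiteness for $X$ is needed. A reader who grants the two criteria quoted in [ER] can stop after Lemma 1.

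2. In Section 5 we exploit the fact that the reflection identity is *monic*. The CR quotients that arise are therefore bounded, and in fact continuous, so the ordinary edge-of-the-wedge theorem applies to them.

3. In Section 4 one auxiliary parameter treats all derivatives at once, using only the original identity.

Several ideas are borrowed. The identification of $\ker\Phi$ in Lemma 1 and the use of integral extensions come from [ER]. Polynomial identities as in Lemma 2, and their use to bound quotients, go back to [BJT] and [BR]. Applying CR vector fields to a minimal polynomial is Pushnikov's device [Pu], also used in [CPS]. Induction along Segre sets comes from [BER96, BER00, Mi].

We use no result of [ER] and no regularity or convergence theorem for CR mappings. The quoted inputs are standard facts on power series rings, the Segre-set criterion for finite type, Tumanov's extension theorem, and the edge-of-the-wedge theorem. Each is stated before it is used.

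## 2. Setting, and the easy implication

A bar on a power series conjugates its coefficients. Let $n$ be the CR dimension of $M$ and $d$ its codimension, so that $N=n+d$ and $m=N+n$. In normal coordinates $Z=(z,w)\in\mathbb C^n\times\mathbb C^d$, the manifold $M$ is given by
$$
\bar w=\Theta(Z,\bar z),\qquad \Theta(Z,\chi)=\sum_\alpha\Theta_\alpha(Z)\chi^\alpha,\qquad \Theta(0,\chi)=0 .
$$
*Essential finiteness* means that the components of the $\Theta_\alpha$ generate an ideal of finite codimension in $\mathbb C[[Z]]$; see [BER99].

Write $\zeta=(\chi,\tau)$ for the variable replacing $\bar Z$. The complexification of $M$ is
$$
\mathcal M=\{(Z,\zeta):\tau=\Theta(Z,\chi)\}=\{(Z,\zeta): w=\bar\Theta(\zeta,z)\}.
$$
We use $(Z,\chi)$ as coordinates on $\mathcal M$. The commuting fields $L_j=\partial/\partial\chi_j$ in these coordinates give a basis of the CR vector fields on $M$.

On the target we use variables $W$, and $\omega$ in place of $\bar W$. For a real-analytic germ $X$, put
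$$
I(X)=\{\sigma\in\mathbb C\{W,\omega\}:\sigma(W,\bar W)=0\text{ on }X\}.
$$

The dimension of a prime ideal means the Krull dimension of its quotient ring. In a Noetherian local ring, nested primes of equal dimension coincide. We use the following standard facts.

**(F1)** Let $\varphi:A\to B$ be a local $\mathbb C$-algebra homomorphism between quotients of power series rings, both formal or both convergent. If the image of the maximal ideal generates an ideal of finite codimension, then $\varphi$ is finite, that is, $B$ is a finite $A$-module [GR, Ei].

**(F2)** If $\varphi:A\to B$ is finite, then $\dim\varphi^{-1}(\mathfrak q)=\dim\mathfrak q$ for every prime $\mathfrak q$ of $B$. Every prime of $A$ containing $\ker\varphi$ has the form $\varphi^{-1}(\mathfrak q)$ [Ei, Propositions 4.15 and 9.2].

**(F3)** The germ $X$ is irreducible of dimension $m$ if and only if $I(X)$ is prime of dimension $m$ [Nar, Chapter V]. A prime in a convergent power series ring generates a prime of the same dimension in the formal ring [Nag].

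**(F4)** A formal series in $t=(t_1,\dots,t_l)$ that is a root of a nonzero polynomial over $\mathbb C\{t\}$ converges [Ar].

From now on, $H$ is the map in (B), or the formal map associated with $f$ in (A). Define
$$
G(Z,\chi)=\bar H(\chi,\Theta(Z,\chi)),\qquad
\Phi:\mathbb C[[W,\omega]]\to\mathbb C[[Z,\chi]],\quad \Phi(\sigma)=\sigma(H,G).
$$
The formal inclusion $H(M)\subset X$ means that $I(X)\subset\ker\Phi$. In case (A), $G$ is the Taylor series of $\bar f$, so $f(M)\subset X$ implies $H(M)\subset X$.

Since $H$ and $\bar H$ are finite, the ideal $(H,G)$ contains a power of every $Z_i$ and every $\chi_j$. Thus $\Phi$ is finite by (F1).

**Proof of "only if" in (A) and (B).** In both cases $H$ converges, and in case (A) we have $f=H|_M$. So $\Phi$ restricts to a finite homomorphism $\mathbb C\{W,\omega\}\to\mathbb C\{Z,\chi\}$. By (F2), its kernel $\mathfrak k$ is a prime of dimension $m$.

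Let $X$ be the germ defined by $\sigma(W,\bar W)=0$ for $\sigma\in\mathfrak k$. Then $\mathfrak k\subset I(X)$. Also $H(M)\subset X$, so $I(X)\subset\mathfrak k$. By (F3), $X$ is irreducible of dimension $m$. ∎

For the converse, fix an irreducible germ $X$ of dimension $m$ containing $f(M)$ in case (A), or $H(M)$ in case (B).

## 3. The dimension count

Let $J\subset\mathbb C[[W]]$ be the ideal generated by the Taylor coefficients, with respect to $\chi$, of the series
$$
\sigma(W,\bar H(\chi,0)),\qquad \sigma\in I(X).
$$
These coefficients are the equations of the characteristic variety.

**Lemma 1.** *The ideal $J$ has finite codimension.*

The geometric idea is that a $c$-dimensional piece of the characteristic variety lifts to a $c$-dimensional family of Segre varieties of $M$. This family sweeps out only $n$ dimensions, so its members coincide, and essential finiteness forces $c=0$.

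*Proof.* Let $\mathfrak c\supset J$ be a prime of dimension $c$. We must show that $c=0$. Consider
$$
\Psi:\mathbb C[[W,\omega]]\to(\mathbb C[[W]]/\mathfrak c)[[\chi]],\qquad
\Psi(\sigma)=\sigma(W,\bar H(\chi,0)).
$$
It is finite by (F1), so $\ker\Psi$ is a prime of dimension $c+n$. This prime contains $I(X)$, because $J\subset\mathfrak c$.

By (F2) and (F3), the ideals $I(X)\,\mathbb C[[W,\omega]]\subset\ker\Phi$ are both prime of dimension $m$, so they are equal. Hence $\ker\Phi\subset\ker\Psi$. By (F2) there is a prime $\mathfrak P\subset\mathbb C[[Z,\chi]]$ with
$$
\Phi^{-1}(\mathfrak P)=\ker\Psi,\qquad \dim\mathfrak P=c+n .
$$

Consider its two projections, the primes
$$
\mathfrak p=\mathfrak P\cap\mathbb C[[Z]],\qquad
\mathfrak q=\{g\in\mathbb C[[\zeta]]: g(\chi,\Theta(Z,\chi))\in\mathfrak P\}.
$$
Under the finite homomorphism $g\mapsto g\circ H$, the preimage of $\mathfrak p$ is $\ker\Psi\cap\mathbb C[[W]]=\mathfrak c$. Under the finite homomorphism $g\mapsto g\circ\bar H$, the preimage of $\mathfrak q$ is
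$$
\ker\Psi\cap\mathbb C[[\omega]]=\{g: g(\bar H(\chi,0))=0\},
$$
which is also the preimage of $(\tau)=(\tau_1,\dots,\tau_d)$. So (F2) gives
$$
\dim\mathfrak p=c,\qquad \dim\mathfrak q=\dim\,(\tau)=n .
$$

Now $\mathfrak P$ contains the ideal generated by $\mathfrak p$. Since $\mathfrak p$ is finitely generated, that ideal is $\mathfrak p[[\chi]]$, the set of series in $\chi$ with all coefficients in $\mathfrak p$. It is prime of dimension $c+n$. Therefore
$$
\mathfrak P=\mathfrak p[[\chi]].
$$

In particular, every element of $\mathfrak P$ vanishes when $Z=0$. As $\Theta(0,\chi)=0$, this gives $\mathfrak q\subset(\tau)$. The dimensions agree, so $\mathfrak q=(\tau)$.

By the definition of $\mathfrak q$, the components of $\Theta$ therefore lie in $\mathfrak p[[\chi]]$. Thus the components of all the $\Theta_\alpha$ lie in $\mathfrak p$. Essential finiteness gives $c=\dim\mathfrak p=0$. ∎

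The usual elimination now gives a monic reflection identity.

**Lemma 2.** *There are an integer $k$ and monic polynomials $P_i(T;\lambda)$ in $T$, for $1\le i\le N'$, with coefficients holomorphic near $\lambda^0=(L^\beta G(0))_{|\beta|\le k}$, such that*
$$
P_i\big(H_i;(L^\beta G)_{|\beta|\le k}\big)=0\quad\text{in }\mathbb C[[Z,\chi]]. \tag{1}
$$
*In case (A) we also have*
$$
P_i\big(f_i;(L^\beta \bar f)_{|\beta|\le k}\big)=0\quad\text{on $M$ near }0. \tag{2}
$$

*Proof.* For $\sigma\in I(X)$, the chain rule gives
$$
L^\alpha\big[\sigma(W,G)\big]=S_{\sigma,\alpha}\big(W,(L^\beta G)_{|\beta|\le|\alpha|}\big).
$$
Here $S_{\sigma,\alpha}(W,\lambda)$ depends only on $\sigma$ and $\alpha$. It is holomorphic in $(W,\lambda_0)$ near $0$ and polynomial in the other $\lambda_\beta$.

Setting $(Z,\chi)=0$ yields the generators of $J$, up to factorials. By Lemma 1 we can choose finitely many of these functions, $S_1,\dots,S_l$, such that the $S_\mu(W,\lambda^0)$ generate an ideal of finite codimension in $\mathbb C[[W]]$, and hence in $\mathbb C\{W\}$. Here $k$ is the largest order $|\alpha|$ used.

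Apply $L^\alpha$ to $\sigma(H,G)=0$. Since $L_jH=0$, we get $S_\mu(H,(L^\beta G))=0$. In case (A) we get $S_\mu(f,(L^\beta\bar f))=0$ in the same way, and $L^\beta\bar f(0)=L^\beta G(0)$.

By (F1), the ring $\mathbb C\{W,\lambda-\lambda^0\}/(S_1,\dots,S_l)$ is finite over $\mathbb C\{\lambda-\lambda^0\}$. So the ideal $(S_1,\dots,S_l)$ contains a monic polynomial $P_i(W_i;\lambda)$ for each $i$. Substitution gives (1) and (2). ∎

## 4. Formal maps: proof of (B)

The iterated Segre maps are defined by
$$
v^0=0,\qquad v^{j+1}(t^1,\dots,t^{j+1})=\Big(t^{j+1},\ \bar\Theta\big(\overline{v^j}(t^1,\dots,t^j),\,t^{j+1}\big)\Big),
$$
where each $t^j\in\mathbb C^n$. Thus $(v^{j+1},\overline{v^j})$ takes values in $\mathcal M$. We use two classical results.

**(F5)** Since $M$ is of finite type at $0$, some $v^j$ has generic rank $N$ ([BER96]; [BER99, Chapter X]).

**(F6)** If $v:(\mathbb C^l,0)\to(\mathbb C^N,0)$ is holomorphic of generic rank $N$, and $h$ is a formal series such that $h\circ v$ converges, then $h$ converges [EH].

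Let $R=\mathbb C\{t\}[[s]]$ be the ring of formal series in one variable $s$ whose coefficients are convergent series in $t$. No common radius of convergence is required.

**Lemma 3.** *If $g\in\mathbb C[[t,s]]$ is a root of a nonzero polynomial $F\in R[T]$, then $g\in R$.*

*Proof.* Divide $F$ by the largest power of $s$ dividing all its coefficients, and set $s=0$. By (F4), $g_0=g(t,0)$ converges. Then $(g-g_0)/s$ is a root of the nonzero polynomial $F(g_0+sT)\in R[T]$. Repeating the argument shows that every coefficient of $g$ converges. ∎

Call a holomorphic germ $v(t)$ with values in $\mathbb C^N$ and $v(0)=0$ *good* if $(\partial^\gamma H)\circ v$ converges for every multi-index $\gamma$. We claim:

> If $v(t)$ is good, and $u(t)$ is a holomorphic germ with $u(0)=0$ and $(u(t),\bar v(t))\in\mathcal M$, then $u$ is good.

Fix $e\in\mathbb C^N$, and let $v'$ denote the first $n$ components of $v$. In (1), substitute
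$$
Z=u(t)+se,\qquad \chi=\overline{v'}(t).
$$
Then $(\chi,\Theta(Z,\chi))$ becomes a convergent map $\zeta(t,s)$ with $\zeta(t,0)=\bar v(t)$. Since $v$ is good, the chain rule shows that every $(\partial^\gamma\bar H)(\zeta(t,s))$ has components in $R$. By the chain rule again, the substituted $L^\beta G$ have components in $R$, and the substituted coefficients of $P_i$ lie in $R$.

Lemma 3 now gives $H_i(u(t)+se)\in R$. In other words,
$$
\sum_{|\gamma|=l}\frac{e^\gamma}{\gamma!}\,(\partial^\gamma H_i)(u(t))
$$
converges for every $l$ and every $e$. The monomials $e^\gamma$ are linearly independent functions of $e$, so each $(\partial^\gamma H_i)\circ u$ converges. This proves the claim.

The map $v^0=0$ is good, so by induction every $v^j$ is good. By (F5) and (F6), $H$ converges. ∎

## 5. Smooth maps: proof of (A)

Choose a real-analytic parametrization $x\mapsto Z(x)$ of $(M,0)$ by $(\mathbb R^m,0)$, and regard functions on $M$ as functions of $x$. The map $Z(x)$ and the fields $L_j$ extend holomorphically to complex $x$ near $0$.

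A *cone* means a nonempty open convex cone $\Gamma\subset\mathbb R^m$. Its wedge and edge of size $\varepsilon$ are
$$
\Omega=\{x\in\mathbb C^m:|x|<\varepsilon,\ \operatorname{Im}x\in\Gamma\},\qquad E=\{x\in\mathbb R^m:|x|<\varepsilon\}.
$$
A germ *extends to $\Gamma$* if, for some $\varepsilon$, it is the boundary value of a function continuous on $\Omega\cup E$ and holomorphic on $\Omega$. It *extends smoothly* if each derivative of the extension is also continuous up to $E$ near $0$. If $g$ extends to $\Gamma$, then $\bar g$ extends to $-\Gamma$ by the formula $\overline{g(\bar x)}$.

**(F7)** *Edge of the wedge* [Ru]. A germ that extends to both $\Gamma$ and $-\Gamma$ is real-analytic. An extension that vanishes on a nonempty open subset of $E$ vanishes identically.

Consequently, polynomial identities between germs extending to $\Gamma$ persist in the wedge. Also, a nonzero germ that extends to a cone has a nowhere dense zero set, so it is not a zero divisor among continuous germs.

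**(F8)** *Tumanov's theorem* ([Tu]; [BER99, Chapters VII and VIII]). Since $M$ is of finite type at $0$, any finite family of germs of continuous CR functions extends to a common cone, and its smooth members extend smoothly. The cone may depend on the family.

The usual statement of (F8) gives extension to a wedge $\{Z\text{ near }0:\rho(Z)\in\Gamma_0\}$, where $\rho$ defines $M$ and $\Gamma_0\subset\mathbb R^d$ is an open cone. Our form follows by composing with $Z(x)$. Indeed,
$$
\rho(Z(\xi+i\eta))=A\eta+O\big(|\eta|(|\xi|+|\eta|)\big),
$$
where the linear map $A:\mathbb R^m\to\mathbb R^d$ is onto because $M$ is generic. It suffices to take a narrow cone $\Gamma$ around a vector in $A^{-1}(\Gamma_0)$.

### Step 1. The minimal polynomial

Let $\mathcal A$ be the ring of germs $h\big((L^\beta\bar f)_{|\beta|\le l}\big)$, where $l$ is arbitrary and $h$ is holomorphic near the value of its argument at $0$. This ring is stable under the $L_j$. If $f$ extends smoothly to $\Gamma$, then every element of $\mathcal A$ extends smoothly to $-\Gamma$.

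Such a $\Gamma$ exists by (F8). So the nonzero elements of $\mathcal A$ are not zero divisors in the ring of smooth germs. Inverting them embeds that ring in an algebra over the fraction field $K$ of $\mathcal A$. The $L_j$ act on this algebra as derivations preserving $K$.

Fix a component $u=f_i$. By (2), $P(u)=0$ for a monic $P\in\mathcal A[T]$. Let
$$
p=T^r+c_1T^{r-1}+\dots+c_r\in K[T]
$$
be the monic polynomial of least degree with $p(u)=0$. Division gives $P=pq$ with $q\in K[T]$. Applying $L_j$ to $p(u)=0$ gives $\sum_\nu(L_jc_\nu)u^{r-\nu}=0$, so $L_jc_\nu=0$ by minimality.

Let $b\in\mathcal A\setminus\{0\}$ be a common denominator for $p$ and $q$, and put $a_\nu=bc_\nu\in\mathcal A$. We then have identities over $\mathcal A$:
$$
b^2P=(bp)(bq),\qquad b\,L_ja_\nu=a_\nu\,L_jb. \tag{3}
$$

### Step 2. Its coefficients are continuous CR functions

*Claim. If $f$ extends smoothly to $\Gamma$, then $a_\nu=b\,g_\nu$ for a continuous CR germ $g_\nu$ that extends to $-\Gamma$.*

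Take a wedge $\Omega$ with cone $-\Gamma$, so small that all the germs in (3) have bounded extensions to $\Omega\cup E$ and (3) holds there. On $\Omega\setminus\{b=0\}$, the quotients $c_\nu=a_\nu/b$ are holomorphic, and $p(\cdot\,;x)$ is a monic divisor of $P(\cdot\,;x)$.

Since $P$ is monic with bounded coefficients, its roots are bounded. Hence the $c_\nu$ are bounded. By Riemann's removable singularity theorem, they extend holomorphically to $\Omega$. By continuity, $p(\cdot\,;x)$ divides $P(\cdot\,;x)$ for all $x\in\Omega$.

Let $x_0\in E$ and write $c=(c_1,\dots,c_r)$. The cluster set of $c$ at $x_0$ is
$$
\bigcap_{\delta>0}\operatorname{cl}\, c\big(\Omega\cap B(x_0,\delta)\big).
$$
Since $\Omega$ is convex, this is a nested intersection of nonempty compact connected sets, so it is nonempty and connected. Each of its points gives a monic divisor of $P(\cdot\,;x_0)$, and there are only finitely many such divisors. The cluster set is therefore a single point.

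Thus $c_\nu$ extends continuously to $\Omega\cup E$, and its boundary value $g_\nu$ satisfies $a_\nu=bg_\nu$. By (3), $L_jc_\nu=0$ in $\Omega$. As $\eta\to0$ in $-\Gamma$, the functions $c_\nu(\cdot+i\eta)$ converge locally uniformly to $g_\nu$. Hence $L_jg_\nu=0$ in the sense of distributions. This proves the claim.

### Step 3. Its coefficients are real-analytic

The germs $g_\nu$ do not depend on $\Gamma$, because $b$ is not a zero divisor. Apply (F8) to the family $f,g_1,\dots,g_r$. We obtain a cone $\Gamma'$ to which all of them extend, with $f$ extending smoothly. By Step 2 the $g_\nu$ also extend to $-\Gamma'$, so they are real-analytic by (F7).

Cancelling $b$ in $(bp)(u)=0$ gives $F(u)=0$, where
$$
F=T^r+g_1T^{r-1}+\dots+g_r\in\mathbb C\{x\}[T].
$$

### Step 4. Conclusion

By (F4), the Taylor series of $u$ converges to a real-analytic germ $h$. The difference $y=u-h$ is flat at $0$ and extends to $\Gamma'$. Write
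$$
F(h+T)=T^l\,(b_0+b_1T+\cdots),
$$
with real-analytic coefficients and $b_0\not\equiv0$.

If $y\not\equiv0$, then $y$ is not a zero divisor, so $b_0+b_1y+\dots=0$. This makes the nonzero real-analytic germ $b_0$ flat at $0$, which is impossible. Hence $u=h$. Every component of $f$ is therefore real-analytic near $0$. ∎
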